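# A short proof of the Hartman–Newhouse linearization theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Newhouse proved that an $\alpha$-hyperbolic fixed point of a $C^{1,\alpha}$ map is $C^{1,\beta}$ linearizable for some $\beta>0$, in any Banach space with a $C^{1,\alpha}$ bump function. We give a short self-contained proof, based on one contraction mapping and one geometrically convergent series. It does not use the stable manifold theorem or any earlier linearization theorem, and it gives an explicit range of $\beta$. Two examples show that this range is optimal up to its endpoint and that the theorem fails in $\ell^1$.

## 1. The theorem and earlier work

All Banach spaces are real. A map is $C^{1,\alpha}$ if its derivative is uniformly $\alpha$-Hölder. A *bump function* is a real function with bounded support that equals $1$ near $0$. For a linear automorphism $M$, let $\rho(M)$ be its spectral radius, and put $c(M)=\rho(M)\rho(M^{-1})\ge1$.

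An automorphism $L=A\oplus B$ of $E=X\oplus Y$ is *$\alpha$-hyperbolic* if

$$\max\{c(A),c(B)\}\cdot\max\{\rho(A^{-1}),\rho(B)\}^{\alpha}<1. \tag{1}$$

Then $\rho(A^{-1})<1$ and $\rho(B)<1$, and every sufficiently small $\beta>0$ satisfies

$$c(A)\,\rho(A)^{\beta}\rho(B)^{\alpha-\beta}<1,\qquad c(B)\,\rho(B^{-1})^{\beta}\rho(A^{-1})^{\alpha-\beta}<1. \tag{2}$$

**Theorem 1.** *Let $0<\alpha\le1$, and let $E$ be a Banach space with a $C^{1,\alpha}$ bump function. Let $T$ be a $C^{1,\alpha}$ map from a neighbourhood of $0$ into $E$, with $T(0)=0$ and $L=DT(0)$ $\alpha$-hyperbolic. Let $\beta\in(0,\alpha)$ satisfy (2). Then there is a $C^{1,\beta}$ diffeomorphism $R$ between neighbourhoods of $0$ such that $R(0)=0$, $DR(0)=I$, and $R\circ T=L\circ R$ near $0$.*

### Earlier work

For $\alpha<1$ and some $\beta\in(0,\alpha)$, this is the main theorem of Newhouse [N, Theorem 1.5]. The closest related results are the following.

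- Hartman [Ha] treated $C^1$ linearization of $C^{1,1}$ maps in finite dimensions. Rodrigues and Solà-Morales [RS] did so for saddles in Banach spaces.
- Zhang, Zhang and Jarczyk [ZZJ] obtained $C^{1,\beta}$ linearization of $C^{1,1}$ maps in Banach spaces, with explicit $\beta$ and a weaker spectral band condition. Their proof uses invariant foliations, the Lyapunov–Perron equation and the fibre contraction theorem.
- In the plane, Zhang and Zhang [ZZ] found sharp exponents for every $\alpha$. Tong and Li [TL] recently treated general moduli of continuity there.

The only proof I know of that covers Newhouse's full statement is his own [N, §§2–5]. It quotes the $C^{1,\alpha}$ stable manifold theorem and proves a separate linearization theorem for contractions. It then extends the normalized map to a global diffeomorphism and estimates its forward and backward iterates. Finally it inverts an operator on a weighted $C^1$ space, and repeats this on a second weighted space to get Hölder continuity.

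### What is new

The main contribution is a simpler proof, which rests on three points.

1. The two components of $R$ are constructed independently, each in its own coordinates. We need to normalize along only one invariant manifold, and to iterate only forwards.
2. A single contraction produces that manifold, its regularity, and the linearization on it.
3. A single induction bounds the terms of the linearizing series in $C^1$ and in $C^{1,\alpha}$. Interpolating these bounds replaces both weighted spaces of [N].

The whole proof is in Section 2. The range (2) for general $\alpha$ beyond the plane, its optimality there, and the counterexample in $\ell^1$ also appear to be new.

The ingredients have precedents. Step 1 is Poincaré's parametrization of the unstable manifold (see [CFL]), combined with the standard fact that Hölder balls are closed under uniform limits (see [He, §6.1]). Cutting off by composition comes from [BR]. The limit in Step 3 is of Koenigs–Sternberg type, and componentwise limits are used for planar saddles in [ZZ]. Estimates like (6) are central in [RS] and [N]. Interpolation for series appears in [ZZJ, §4], where the first bound in (2), with $\alpha=1$, is obtained for the stable foliation.

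## 2. Proof of Theorem 1

We write $\|\cdot\|$ for operator norms and supremum norms, and $[\,\cdot\,]_\alpha$ for the $\alpha$-Hölder seminorm. For maps on convex open sets we use three elementary inequalities:

$$[D(u\circ v)]_\alpha\le\|Du\|\,[Dv]_\alpha+[Du]_\alpha\|Dv\|^{1+\alpha}, \tag{3}$$

$$[u]_\beta\le(2\|u\|)^{1-\beta/\alpha}\,[u]_\alpha^{\beta/\alpha}, \tag{4}$$

$$\|Du(x)\|\le 2\|u\|/t+t^\alpha[Du]_\alpha. \tag{5}$$

The first follows from the chain rule. The second is a weighted geometric mean of the two obvious bounds for $|u(x)-u(x')|$. The third follows from Taylor's formula whenever the closed ball of radius $t$ about $x$ lies in the domain.

We also use the inverse function theorem. The local inverse of a $C^{1,\gamma}$ map is again $C^{1,\gamma}$, since $D(u^{-1})=(Du\circ u^{-1})^{-1}$.

### Reduction and constants

Let $\pi:E\to X$ be the projection and $\iota:X\to E$ the inclusion. It suffices to find, near $0$, a $C^{1,\beta}$ map $h$ into $X$ with

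$$h(0)=0,\qquad Dh(0)=\pi,\qquad h\circ T=A\circ h. \tag{$*$}$$

Indeed, the hypotheses are unchanged when $(T,A,B)$ is replaced by $(T^{-1},B^{-1},A^{-1})$. The same statement then gives a map $k$ into $Y$ with $k\circ T^{-1}=B^{-1}\circ k$, that is, $k\circ T=B\circ k$. The map $R=(h,k)$ has $DR(0)=I$ and is the required local diffeomorphism.

By (1) and (2), we can choose $a>\rho(A)$, $\lambda\in(\rho(A^{-1}),1)$ and $b\in(\rho(B),1)$ such that

$$\kappa:=a\lambda^{1+\alpha}<1,\qquad \theta:=\lambda a^{1+\beta}b^{\alpha-\beta}<1.$$

If $s>\rho(M)$ and $t>\rho(M^{-1})$, then $st>1$, and the equivalent norm

$$\sum_{n\ge0}s^{-n}|M^nv|+\sum_{n\ge1}t^{-n}|M^{-n}v|$$

makes $\|M\|\le s$ and $\|M^{-1}\|\le t$. We may therefore assume that $\|A\|<a$, $\|A^{-1}\|\le\lambda$ and $\|B\|<b$, and that $E=X\times Y$ carries the maximum norm. Since $b<1<a$, we can fix $\varepsilon>0$ with

$$\|L\|+5\varepsilon\le a,\qquad \|B\|+2\varepsilon\le b.$$

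Replacing $T(z)$ by $r^{-1}T(rz)$ for small $r>0$, we may also assume that $T$ is defined on $\{|z|<2\}$, with $\|DT-L\|\le\varepsilon$ and $[DT]_\alpha\le\varepsilon$ there.

### Step 1. Solve $T\circ P=P\circ A$

Let $\mathcal P$ be the set of $C^1$ maps $p$ from the open unit ball of $X$ into $E$ such that

$$p(0)=0,\qquad Dp(0)=\iota,\qquad [Dp]_\alpha\le1.$$

It contains $\iota$. Its members satisfy $\|Dp\|\le2$, $|p(x)|<2$ and $|p(x)-x|\le|x|^{1+\alpha}$. Give it the metric

$$d(p,q)=\sup_{x\ne0}\frac{|p(x)-q(x)|}{|x|^{1+\alpha}}.$$

This metric is complete. A Cauchy sequence $(p_j)$ converges to some map $p$, both uniformly and in $d$. By (5) applied to $p_i-p_j$, the derivatives converge uniformly on each smaller ball. Hence $p\in\mathcal P$.

Put $\Gamma p=T\circ p\circ A^{-1}$. This map vanishes at $0$, and its derivative there is $L\iota A^{-1}=\iota$. By (3),

$$[D(\Gamma p)]_\alpha\le\lambda^{1+\alpha}\big(\|L\|+\varepsilon+2^{1+\alpha}\varepsilon\big)\le\kappa<1.$$

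So $\Gamma$ maps $\mathcal P$ into itself. Since $T$ is $a$-Lipschitz, $d(\Gamma p,\Gamma q)\le\kappa\,d(p,q)$. The fixed point $P$ of $\Gamma$ satisfies $T\circ P=P\circ A$ near $0$.

### Step 2. Change coordinates and cut off

The map $\Phi(x,y)=P(x)+y$ is $C^{1,\alpha}$ and has $D\Phi(0)=I$. On a small ball about $0$ we therefore have $\Phi^{-1}\circ T\circ\Phi=L+g$, where $g$ is $C^{1,\alpha}$ and $Dg(0)=0$. Step 1 gives $g(x,0)=0$.

Let $\chi$ be the bump function, and put $\sigma(z)=\chi(z)z$. Then $\sigma$ is the identity near $0$ and maps $X$ into $X$, and $\|\sigma\|$, $\|D\sigma\|$ and $[D\sigma]_\alpha$ are finite. For small $\delta>0$, define on all of $E$

$$f(z)=\delta^{-1}g(\delta\sigma(z)),\qquad F=L+f.$$

Near $0$ we have $F=\Psi^{-1}\circ T\circ\Psi$, where $\Psi(z)=\Phi(\delta z)$.

Since $Df(z)=Dg(\delta\sigma(z))\,D\sigma(z)$ and $Dg(0)=0$, both $\|Df\|$ and $[Df]_\alpha$ are $O(\delta^\alpha)$. Fix $\delta$ so that both are at most $\varepsilon$. For all $x$ we have $f(x,0)=0$, and hence $D_xf(x,0)=0$. Therefore

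$$|f(x,y)|\le\varepsilon|y|,\qquad \|D_xf(x,y)\|\le\varepsilon|y|^\alpha. \tag{6}$$

### Step 3. Take the limit of $A^{-n}\pi F^n$

Regard $F^n=(x_n,y_n)$ and $f_n=f\circ F^n$ as maps on the open unit ball of $E$. They satisfy

$$F^{n+1}=LF^n+f_n. \tag{7}$$

Since $\|DF\|\le a$ on $E$, we have $\|DF^n\|\le a^n$. By (6) and (7), $\|y_n\|\le b^n$. We claim that

$$\|Dy_n\|\le(ab^\alpha)^n,\qquad [DF^n]_\alpha\le a^{(1+\alpha)n}. \tag{8}$$

This is clear for $n=0$. If it holds for $n$, then (6) and (3) give

$$\begin{aligned}
\|Df_n\|&\le\varepsilon\|y_n\|^\alpha\|Dx_n\|+\varepsilon\|Dy_n\|\le2\varepsilon(ab^\alpha)^n,\\
[Df_n]_\alpha&\le\varepsilon[DF^n]_\alpha+\varepsilon\|DF^n\|^{1+\alpha}\le2\varepsilon a^{(1+\alpha)n}.
\end{aligned} \tag{9}$$

Now (7) gives (8) for $n+1$, because $\|B\|+2\varepsilon\le b\le ab^\alpha$ and $\|L\|+2\varepsilon\le a^{1+\alpha}$. Thus (8) and (9) hold for all $n$.

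Interpolating the two bounds in (9) by means of (4), we get

$$[Df_n]_\beta\le4\varepsilon\,(a^{1+\beta}b^{\alpha-\beta})^n=4\varepsilon\,(\theta/\lambda)^n.$$

The same bound holds for $\|Df_n\|$ by (9), and for $\|f_n\|$ because $f_n(0)=0$. By (7),

$$A^{-n}\pi F^n=\pi+\sum_{j=0}^{n-1}A^{-j-1}\pi f_j,$$

and the $j$-th term has $C^{1,\beta}$ norm $O(\theta^j)$. So $A^{-n}\pi F^n$ converges in $C^{1,\beta}$ to a map $H$ with $H(0)=0$ and $DH(0)=\pi$. Near $0$,

$$H\circ F=\lim_{n\to\infty} A^{-n}\pi F^{n+1}=A\circ H.$$

Hence $h=\delta H\circ\Psi^{-1}$ satisfies $(*)$. This proves Theorem 1. ∎

## 3. Two remarks on the proof

**Contractions and expansions.** If $Y=0$, Step 1 alone gives a $C^{1,\alpha}$ linearization $P^{-1}$, with no bump function. Passing to inverses, we recover the $C^{1,\alpha}$ linearization of contractions with $c(L)\rho(L)^\alpha<1$, due to Chaperon (see [N, Theorem 3.1]).

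**More general spaces.** The bump function was used only to construct $\sigma$. It suffices to have any map $\sigma:E\to E$ that is the identity near $0$ and has $\|\sigma\|$, $\|D\sigma\|$ and $[D\sigma]_\alpha$ finite. This is a *blid map* in the terminology of [BR]. To make it preserve $X$, replace it by

$$(x,y)\mapsto\pi\sigma(x,0)+(I-\pi)\sigma(0,y).$$

Theorem 1 therefore also holds in $C[0,1]$, which has no $C^1$ bump function. There one takes $\sigma(z)=s\circ z$, where $s\in C_c^\infty(\mathbb R)$ and $s(t)=t$ near $0$.

## 4. Two examples

This section is not needed for Theorem 1. Both examples have the form

$$T(z,w)=(Mz,\ \mu w+g(z)),$$

where $M$ is linear, $\mu$ is a scalar, $g(0)=0$ and $Dg(0)=0$.

Suppose such a map has a $C^{1,\beta}$ linearization $R$. Since $DR(0)$ commutes with $L$, we may assume $DR(0)=I$. Then $R^{-1}(\{w=0\})$ is, near $0$, a locally invariant $C^{1,\beta}$ graph $w=\phi(z)$. Invariance means that

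$$\phi(Mz)=\mu\phi(z)+g(z)\quad\text{near }0. \tag{10}$$

In each example we show that (10) has no $C^{1,\beta}$ solution.

### The range of exponents

**Proposition 2.** *Let $0<\beta<\alpha<1$ and $0<b<1<\mu\le a$, with*

$$ab^\alpha<\mu<a^{1+\beta}b^{\alpha-\beta}.$$

*Then $T(x,y,w)=(ax,\ by,\ \mu w+|x+y|^{1+\alpha})$ has no $C^{1,\beta}$ linearization at $0\in\mathbb R^3$.*

*Proof.* Put $(c_0,c_1,c_2)=(1,-2,1)$ and

$$\Delta u(x,y)=\sum_{i,j=0}^2c_ic_j\,u(ix,jy).$$

For $x,y>0$, the number $\Delta g(x,y)$ is a fourth difference of $t^{1+\alpha}$ with steps $x,x,y,y$. It is positive, because the fourth derivative of $t^{1+\alpha}$ is positive on $(0,\infty)$.

Let $\phi$ be a $C^{1,\beta}$ solution of (10), and put $\psi=\Delta\phi$. For small $x,y>0$ we have

$$\psi\circ M=\mu\psi+\Delta g,\qquad |\psi(x,y)|\le C\min(x,y)^{1+\beta}.$$

The inequality holds because $\Delta$ takes a second difference in each variable.

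Fix a small $\delta>0$. Let $r=\delta b^n$ and $z=(r,r)$, and let $m\ge1$ be the least integer with $a^mr>\delta$. Then $M^kz\in(0,a\delta]^2$ for $-n\le k\le m$. Positivity and telescoping give

$$\begin{aligned}
\mu^{-1}\Delta g(1,1)\,r^{1+\alpha}
&\le\sum_{k=-n}^{m-1}\mu^{-k-1}\Delta g(M^kz)\\
&=\mu^{-m}\psi(M^mz)-\mu^n\psi(M^{-n}z)\\
&\le Cr^{1+\beta}\big((b/\mu)^m+(\mu/a^{1+\beta})^n\big).
\end{aligned}$$

Since $ab<\mu$, we have $(b/\mu)^m<a^{-m}<b^n$. After division by $r^{1+\alpha}$, the left side is a positive constant and the right side is

$$O\Big(b^{(1+\beta-\alpha)n}+\big(\mu/(a^{1+\beta}b^{\alpha-\beta})\big)^n\Big).$$

This tends to $0$ as $n\to\infty$, a contradiction. ∎

Here $A=\operatorname{diag}(a,\mu)$. The hypothesis $ab^\alpha<\mu$ follows from (1), and $\mu<a^{1+\beta}b^{\alpha-\beta}$ is the strict reverse of the first inequality in (2).

We may add a coordinate $y'\mapsto b'y'$ with $0<b'\le b$, since a solution of (10) can be restricted to $y'=0$. This realizes all values of $\rho(A^{\pm1})$ and $\rho(B^{\pm1})$ allowed by (1). Inverse maps handle the second inequality in (2). So for $\alpha<1$, the range (2) is the best possible in terms of these four spectral radii, except perhaps for its endpoint.

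### Some hypothesis on the space is necessary

Let $E=\ell^1\times\ell^1\times\ell^1\times\ell^1(\mathbb N^3)$, which is isomorphic to $\ell^1$. Write $(u\otimes v\otimes y)_{ijk}=u_iv_jy_k$.

**Proposition 3.** *The polynomial automorphism*

$$T(u,v,y,w)=(2u,\ 2v,\ y/2,\ 2w+u\otimes v\otimes y)$$

*of $E$ has no $C^{1,\beta}$ linearization at $0$ for any $\beta>0$, although $DT(0)$ is $\alpha$-hyperbolic for every $\alpha>0$.*

*Proof.* Let $\phi$ be a $C^{1,\beta}$ solution of (10), and fix a small $\tau>0$. Let $\xi,\eta,\zeta$ be independent and uniformly distributed in $\{\pm1\}^n$, extended by zeros. For $r,s,t\in[\tau/2,2\tau]$, put

$$m(r,s,t)=\mathbb E\,\big\langle\xi\otimes\eta\otimes\zeta,\ \phi(r\xi/n,\,s\eta/n,\,t\zeta/n)\big\rangle,\qquad q=\frac{m}{rst}.$$

The pairing is that of $\ell^\infty(\mathbb N^3)$ with $\ell^1(\mathbb N^3)$. Equation (10) gives $m(2\tau,2\tau,\tau/2)=2m(\tau,\tau,\tau)+\tau^3$, that is,

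$$q(2\tau,2\tau,\tau/2)=q(\tau,\tau,\tau)+\tfrac12. \tag{11}$$

Let $\xi^j$ be $\xi$ with its $j$-th sign reversed. Then $\sum_j(\xi-\xi^j)=2\xi$, and $(\xi,\xi^j)$ has the same law as $(\xi^j,\xi)$. Suppressing the last two arguments of $\phi$, we obtain

$$\begin{aligned}
2m&=\sum_{j=1}^n\mathbb E\,\big\langle(\xi-\xi^j)\otimes\eta\otimes\zeta,\ \phi(r\xi/n)\big\rangle\\
&=\sum_{j=1}^n\mathbb E\,\big\langle\xi\otimes\eta\otimes\zeta,\ \phi(r\xi/n)-\phi(r\xi^j/n)\big\rangle\\
&=2r\,\partial_rm+O(n^{-\beta}).
\end{aligned}$$

The last line is Taylor's formula at $r\xi/n$. Each of the $n$ increments has $\ell^1$ norm $2r/n$, so each remainder is $O(n^{-1-\beta})$, and $\xi\otimes\eta\otimes\zeta$ has $\ell^\infty$ norm $1$.

Thus $\partial_rq=O(n^{-\beta})$ uniformly on $[\tau/2,2\tau]^3$. The same argument applies to $\partial_sq$ and $\partial_tq$. This contradicts (11) for large $n$. ∎
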